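\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\X}{\mathbf{X}}
\newcommand{\Ch}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lra}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}

\begin{document}

\title[Compactification of Complex Classical Fields]{Compactification of Complex Classical Fields:\\ A Criterion for Reflection Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when reflection positivity of a covariance survives the passage from a Riemannian spacetime to its quotient by a discrete group of isometries. The covariance need not be hermitian, symmetric, or translation invariant. Its sum over images, if absolutely convergent, is reflection positive whenever the stabilizer of each mirror is \emph{amenable}. For the universal cover of a manifold this condition is also necessary. For an arbitrary group it is necessary and sufficient for positivity on all intermediate quotients.

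If the whole group is amenable, as it is for every quotient of $\mathbb{R}^{d}$, we also remove the convergence hypothesis: every bounded, doubly reflection-positive covariance has a doubly reflection-positive compactification.
\end{abstract}

\maketitle

\tableofcontents

\section{Reflections and Images}

\subsection{Overview}
Let $D$ be the covariance of a classical field on a spacetime $\X$, and let $\Gamma$ be a discrete group of symmetries of $D$. The method of images gives a covariance on $\X^{c}=\X/\Gamma$, with kernel
\begin{equation}\label{Images}
 D^{c}(x,x')=\sum_{\gamma\in\Gamma}D(\gamma x,x')\;.
\end{equation}
To quantize on $\X^{c}$ one needs reflection positivity (RP) of $D^{c}$. We ask when this follows from RP of $D$. We call $\X^{c}$ a compactification, whether or not it is compact.

Jaffe, J\"akel, and Martinez answered this question when $\X$ is a product of lines and circles and $\Gamma=\mathbb{Z}$ translates one coordinate \cite[Proposition VI.3]{JJM}. They assume that $D$ is translation invariant, symmetric, and RP on both sides of the mirror, and that \eqref{Images} converges absolutely. Here we treat every discrete group of isometries of a complete Riemannian manifold. The answer depends on the part of the group that moves points \emph{along} a mirror.

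\subsection{More Details}
Periodization of RP kernels over rectangular lattices goes back to the work of Fr\"ohlich, Israel, Lieb, and Simon on long-range interactions \cite{FILS}. A recent version, for summable and translation-invariant weights on $\mathbb{Z}^{d}$, is \cite[Lemma 4.1]{KTW}. On the line and on the circle, RP functions have integral representations which make the relation between the two explicit; see \cite{KL,NO,ANS}.

On curved spacetimes, the free covariance $C=(-\Delta+m^{2})^{-1}$ is RP for every reflection whose mirror cuts the manifold in two \cite{DDG,JR}. This property is equivalent to an inequality between Dirichlet and Neumann covariances \cite{GJ,JR}. The proofs use the locality of $C^{-1}$, so they do not apply to a general RP covariance. For such covariances we know of no earlier result beyond groups of translations.

\subsection{This Work}
We prove three theorems.
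\begin{itemize}
\item[(i)] If every mirror has an amenable stabilizer and \eqref{Images} converges absolutely, then $D^{c}$ is RP (Theorem~\ref{Thm:Descent}). The group $\Gamma$ may be non-amenable or infinitely generated, and the mirrors may cross.
\item[(ii)] If some mirror has a non-amenable stabilizer, then RP fails for a suitable $D$ on an intermediate quotient. It fails on $\X^{c}$ itself if $\X$ is the universal cover of the manifold $\X^{c}$ (Theorem~\ref{Thm:Necessity}).
\item[(iii)] If $\Gamma$ is amenable, one can sum \eqref{Images} for every bounded $D$ in a way that preserves RP (Theorem~\ref{Thm:NoDecay}).
\end{itemize}

In \S\ref{Sect:Mirrors} we reduce the problem to one about a function on a group. For two parallel mirrors the sum that expresses RP of $D^{c}$ is positive term by term, as in \cite{JJM}. In general it is not, and in \S\ref{Sect:Folding} we replace this argument by a Markov process that folds the group along its mirrors. We prove the three theorems in \S\S\ref{Sect:Descent}--\ref{Sect:NoDecay}.

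Several ingredients have a history. The averaging in Lemma~\ref{Lem:Amenable} is classical, and it is used in \cite{JJM} for the group $\mathbb{Z}$. Repeated reflection underlies the chessboard estimate \cite{FILS}, and Conlon and Lee carried it out in all finite reflection groups \cite{CL}. The division of the mirrors of a Coxeter group into finitely many trees appears in \cite{DJ}. Positive-definite functions that depend only on the generators occurring in a word are studied in \cite{BGM}; the weights in \eqref{Weights} are those of the Shapley value. Lemma~\ref{Lem:Links} is a form of a result of Deodhar \cite{Deodhar}; see also \cite{Brink}.

\section{Spacetimes with Mirrors}\label{Sect:Mirrors}

\subsection{Reflections and Chambers}\label{Sect:Chambers}
Let $\X$ be a connected, complete Riemannian manifold, and let $G$ be a discrete group of isometries of $\X$. A \emph{reflection} is an isometry $t$ whose fixed set, its \emph{mirror}, disconnects $\X$. Then $t$ is an involution and the mirror is a hypersurface, any component of which determines $t$. The complement of the mirror consists of two \emph{sides}, which $t$ exchanges \cite[\S\S2.6--2.7]{AKLM}. In particular, the stabilizer of the mirror in $G$ is the centralizer $G_{t}$ of $t$.

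We use the following structure theorem; see \cite[\S10.1]{Davis} or \cite[\S3]{AKLM}.

\begin{proposition}[\bf Reflection Groups]\label{Prop:Coxeter}
Let $R\subset G$ be a set of reflections with $tRt=R$ for all $t\in R$. Call a component of the complement of their mirrors an $R$-chamber, and fix one such chamber $\Ch$. Then the group $\langle R\rangle$ acts simply transitively on the $R$-chambers. It is a Coxeter group, generated by the reflections in the faces of $\Ch$, and $R$ is the set of conjugates of these generators. If $\ell$ denotes word length, the mirror of $t\in R$ separates $\Ch$ from $w\Ch$ if and only if $\ell(tw)<\ell(w)$. There are exactly $\ell(w)$ such $t$.
\end{proposition}

Fix a non-empty set $T\subset G$ of reflections that is invariant under conjugation by $G$. Let $\Ch$ be a $T$-chamber, let $(W,S)$ be the resulting Coxeter system, and let $A$ be the stabilizer of $\Ch$ in $G$. Then
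\[
 G=W\rtimes A\;,
\]
and conjugation by $A$ permutes $S$. Set $\ell(wa)=\ell(w)$. For $J\subset S$ write $W_{J}=\langle J\rangle$. Let $\supp w\subset S$ be the set of letters in a reduced word for $w\in W$, so that $w\in W_{J}$ if and only if $\supp w\subset J$. See \cite{BB} for the elementary properties of Coxeter groups.

For $u,v\in G$, let $T(u,v)$ be the set of $t\in T$ whose mirror separates $u\Ch$ from $v\Ch$. This set is finite, and
\begin{equation}\label{Shorten}
 \ell(u^{-1}tv)<\ell(u^{-1}v)\quad\text{for}\quad t\in T(u,v)\;.
\end{equation}
Moreover, for $s\in S$, $a\in A$, and $w\in W_{J}$,
\begin{equation}\label{Walls}
 T(u,usa)=\{usu^{-1}\}\;,\qquad T(u,uw)\subset uW_{J}u^{-1}\;.
\end{equation}

A \emph{half-space} for $t\in T$ is the set $H$ of all $g\in G$ such that $g\Ch$ lies on a given side of $t$. Thus $G=H\sqcup tH$ and $HA=H$. The stabilizer of $H$ under left multiplication has index two in $G_{t}$. We call a kernel \emph{positive} if it is positive semi-definite on every finite set.

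\begin{definition}
A function $\phi\colon G\to\mathbb{C}$ is RP if, for each $t\in T$ and each half-space $H$ for $t$, the kernel $\phi(u^{-1}tv)$ is positive on $H$. For a function on $W_{J}$ we use the same definition, with $t\in T\cap W_{J}$ and $u,v\in H\cap W_{J}$.
\end{definition}

\subsection{Compactified Spacetimes}
Let $\Gamma\subset G$ have index two. Call its elements \emph{even} and the other elements \emph{odd}. All odd elements induce the same involution $\vartheta$ of $\X^{c}=\X/\Gamma$. Take $T$ to be the set of odd reflections.

\begin{definition}
The pair $(G,\Gamma)$ is \emph{admissible} if $T\neq\emptyset$ and $A\subset\Gamma$.
\end{definition}

This says that $\Gamma$ has two orbits of chambers. In other words, the image of the mirrors cuts $\X^{c}$ into two halves $\X^{c}_{\pm}$ exchanged by $\vartheta$, as one needs in order to formulate RP. Let $\X^{c}_{+}$ be the image of $\Ch$.

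Every connected, complete manifold with a reflection $\vartheta$ arises in this way from its universal cover. One takes $\Gamma$ to be the deck group and the odd elements to be the lifts of $\vartheta$. The lifts that have fixed points are reflections with connected mirrors \cite[Theorem 2.8]{AKLM}. In general we allow $\Gamma$ to have fixed points, so $\X^{c}$ may be an orbifold.

\subsection{Covariances}
Let $\varrho$ be a unitary representation of $G$ on $\mathbb{C}^{n}$, and let $(U_{g}f)(x)=\varrho(g)f(g^{-1}x)$ act on $L_{2}(\X)=L_{2}(\X;\mathbb{C}^{n})$. For a neutral scalar field, $n=1$ and $\varrho=1$. For the charged field of \cite{JJM}, $n=2$ and the odd elements act by the charge-conjugation matrix. By a \emph{test function} we mean a bounded, measurable function of compact support.

\begin{definition}
A \emph{covariance} is a bounded operator $D$ on $L_{2}(\X)$ that commutes with $U_{\gamma}$ for all $\gamma\in\Gamma$. It is \emph{doubly RP} if
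\[
 0\leqslant\lra{f,U_{t}Df}
\]
for every $t\in T$ and every $f$ supported on either one of the sides of $t$. It is \emph{summable} if $\sum_{\gamma\in\Gamma}|\lra{f,U_{\gamma}Df'}|<\infty$ for all test functions $f,f'$.
\end{definition}

We do not assume that $D$ commutes with the odd elements. The complex covariances of \cite{JJM} satisfy $U_{t}DU_{t}=D^{*}$ instead.

Identify $L_{2}(\X^{c})$ with the $U_{\Gamma}$-invariant functions on $\X$ that are square integrable on a fundamental domain. Each odd $U_{g}$ acts there as the same unitary involution, which we also denote by $\vartheta$. Set $f^{c}=\sum_{\gamma}U_{\gamma}f$. For summable $D$, the precise meaning of \eqref{Images} is the sesquilinear form
\begin{equation}\label{Dc}
 \lra{f^{c},D^{c}f'^{\,c}}=\sum_{\gamma\in\Gamma}\lra{f,U_{\gamma}Df'}\;,
\end{equation}
where $f,f'$ are test functions. To see that this is well defined, fix $s\in S$ and a locally finite fundamental domain $Y\subset\Ch$ for $G$, up to null sets; a Dirichlet domain will do. One can cut a test function into finitely many pieces and move each piece into $Y\cup sY$ by an even element. This changes neither $f^{c}$ nor the right side of \eqref{Dc}, and the result is the restriction of $f^{c}$ to $Y\cup sY$.

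We say that $D^{c}$ is doubly RP if $0\leqslant\lra{\vartheta F,D^{c}F}$ for each $F$ in its domain that is supported in $\X^{c}_{+}$ or in $\X^{c}_{-}$.

\begin{proposition}[\bf Reduction to the Group]\label{Prop:Reduction}
Let $(G,\Gamma)$ be admissible, let $D$ be doubly RP, and let $f\in L_{2}(\Ch)$. Then the function
\[
 \phi_{f}(g)=\begin{cases}\lra{f,U_{g}Df}\;,&\text{if $g$ is odd}\\ 0\;,&\text{if $g$ is even}\end{cases}
\]
is RP on $G$, and it vanishes on $A$.
\end{proposition}

\begin{proof}[\bf Proof]
Let $H$ be a half-space for $t$, and let $u,v\in H$. Then $\phi_{f}(u^{-1}tv)$ vanishes unless $u$ and $v$ have the same parity, so the kernel has two blocks. On the even block,
\[
 \phi_{f}(u^{-1}tv)=\lra{U_{u}f,U_{t}D\,U_{v}f}\;.
\]
This is positive, since all the functions $U_{u}f$ are supported on one side of $t$. On the odd block write $u^{-1}tv=(tu)^{-1}t\,(tv)$. Here $tu$ and $tv$ are even elements of $tH$, so this block is positive by RP on the other side. Finally, $A\subset\Gamma$.
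\end{proof}

\section{Folding}\label{Sect:Folding}

In this section parity plays no role, and $T$ is any set as in \S\ref{Sect:Chambers}. Our aim is Proposition~\ref{Prop:GroupSum}.

\subsection{Summation along a Mirror}
A countable group $Z$ is \emph{amenable} if it has finite subsets $P_{n}\ne\emptyset$, called F\o lner sets, with $|P_{n}\triangle P_{n}z|/|P_{n}|\to0$ for all $z\in Z$. Abelian groups are amenable, and so are subgroups and finite extensions of amenable groups. Non-abelian free groups are not. If $Z$ is not amenable, there are a finite set $E\subset Z$ and a constant $c_{0}>0$ such that
\begin{equation}\label{Gap}
 c_{0}\sum_{y\in Z}|\xi(y)|^{2}\leqslant\sum_{z\in E}\sum_{y\in Z}|\xi(y)-\xi(yz)|^{2}
\end{equation}
for all finitely supported $\xi$. See \cite[Appendix G]{BHV}.

\begin{lemma}\label{Lem:Amenable}
Let an amenable group $Z$ act freely on a countable set $V$. Let $K$ be a positive, $Z$-invariant kernel on $V$ that is absolutely summable over the orbit space $Z\backslash(V\times V)$. Then $0\leqslant\sum_{Z\backslash(V\times V)}K$.
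\end{lemma}

\begin{proof}[\bf Proof]
Let $V_{0}$ be a finite set of points from distinct orbits. Then
\[
 0\leqslant\frac{1}{|P_{n}|}\sum_{x,y\in P_{n}V_{0}}K(x,y)
 =\sum_{z\in Z}\frac{|P_{n}\cap P_{n}z^{-1}|}{|P_{n}|}\sum_{x,y\in V_{0}}K(x,zy)\;.
\]
Let $n\to\infty$, and then let $V_{0}$ increase to a full set of representatives. Dominated convergence applies to both limits.
\end{proof}

\subsection{Parallel Classes}\label{Sect:Classes}
Let $J\subset S$ be finite and non-empty. The group $W_{J}$ is finitely generated and linear, so by Selberg's lemma it has a torsion-free normal subgroup $N$ of finite index. Partition $T\cap W_{J}$ according to the cosets of $N$, and call the finitely many parts \emph{parallel classes}. Conjugation by $W_{J}$ permutes the classes. A class $R=T\cap tN$ is preserved under conjugation by the group
\[
 N_{R}=N\cup tN\;,
\]
which contains $R$. Hence Proposition~\ref{Prop:Coxeter} applies to $R$.

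The product of two distinct elements of $R$ lies in $N\setminus\{e\}$, so it has infinite order. Therefore the Coxeter group $\langle R\rangle$ is a free product of groups of order two, and its Cayley graph is a tree $\mathcal{T}_{R}$. The vertices of $\mathcal{T}_{R}$ are the $R$-chambers, and there is one edge for each $t\in R$. The set
\[
 R(u,v)=R\cap T(u,v)
\]
consists of the edges between the $R$-chambers containing $u\Ch$ and $v\Ch$.

For $u,v\in W_{J}$, let $\rho^{u}_{R}(v)$ be the unique $v'\in\langle R\rangle v$ with $R(u,v')=\emptyset$. Thus $\rho^{u}_{R}$ folds $W_{J}$ into the $R$-chamber of $u$.

\subsection{The Folding Process}
For an $N$-invariant kernel $K$ on $W_{J}$, set
\[
 \mathfrak{m}(K)=\frac{1}{[W_{J}:N]}\sum_{N\backslash(W_{J}\times W_{J})}K\;,
\]
provided that the sum converges absolutely. One may replace $N$ here by any larger subgroup that leaves $K$ invariant. In particular, $\mathfrak{m}(K)=\sum_{w}k(w)$ if $K(u,v)=k(u^{-1}v)$.

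\begin{proposition}[\bf Monotonicity under Folding]\label{Prop:Folding}
Assume that $G_{t}$ is amenable for all $t\in T$. Let $\phi\in\ell^{1}(W_{J})$ be RP, and let $\psi$ be a positive-definite function on $W_{J}$ with $\psi(e)=1$. For a parallel class $R$, set
\[
 \Phi(u,v)=\phi(u^{-1}v)\;,\quad\Psi(u,v)=\psi(u^{-1}v)\;,\quad\Psi_{R}(u,v)=\Psi(u,\rho_{R}^{u}(v))\;.
\]
Then $\Psi_{R}$ is a positive kernel, and the pointwise product satisfies
\[
 0\leqslant\mathfrak{m}\bigl(\Phi\cdot(\Psi_{R}-\Psi)\bigr)\;.
\]
\end{proposition}

\begin{proof}[\bf Proof]
\textbf{The process.} Define a continuous-time Markov chain on tuples $(u_{1},\ldots,u_{n})$ of elements of $W_{J}$. Each $t\in\bigcup_{i}R(u_{1},u_{i})$ acts at rate one. It replaces $u_{i}$ by $tu_{i}$ if $t\in R(u_{1},u_{i})$, and it leaves the other entries fixed. By \eqref{Shorten}, every jump decreases $\sum_{i}\ell(u_{1}^{-1}u_{i})$. So only finitely many states are accessible from a given tuple, and the chain ends at $(\rho_{R}^{u_{1}}(u_{i}))_{i}$.

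For $n=2$ the generator is
\[
 (LK)(u,v)=\sum_{t\in R(u,v)}\bigl(K(u,tv)-K(u,v)\bigr)\;.
\]
It preserves $N_{R}$-invariance. The kernels $\Psi_{\tau}=e^{\tau L}\Psi$ are therefore $N_{R}$-invariant, and they satisfy
\[
 |\Psi_{\tau}|\leqslant1\;,\qquad\partial_{\tau}\Psi_{\tau}=L\Psi_{\tau}\;,\qquad\lim_{\tau\to\infty}\Psi_{\tau}=\Psi_{R}\;.
\]

\textbf{Each $\Psi_{\tau}$ is positive.} Let $K$ be $N_{R}$-invariant, and regard $K(u_{i},u_{j})$ as a function of the tuple. A jump with $t\notin R(u_{i},u_{j})$ moves both entries or neither, so it leaves this function unchanged. Every $t\in R(u_{i},u_{j})$ is an allowed jump, and it changes the function to $K(u_{i},tu_{j})=K(tu_{i},u_{j})$. Thus the generator on tuples sends $K(u_{i},u_{j})$ to $(LK)(u_{i},u_{j})$. Iterating and summing the exponential series, one finds
\[
 \Psi_{\tau}(u_{i},u_{j})=\E\,\Psi\bigl(u_{i}(\tau),u_{j}(\tau)\bigr)\;.
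\]
This is an average of positive matrices. Hence $\Psi_{\tau}$ and $\Psi_{R}$ are positive.

\textbf{The derivative.} For $0<q<1$ set $\Phi_{q}(u,v)=q^{|R(u,v)|}\Phi(u,v)$. Since $kq^{k}$ is bounded in $k$ and $\phi\in\ell^{1}$, one can differentiate $\mathfrak{m}(\Phi_{q}\cdot\Psi_{\tau})$ term by term. The result is an absolutely convergent sum over $N_{R}$-orbits of triples $(u,v',t)$ with $t\in R(u,v')$. Let $H$ be the half-space for $t$ that contains $u$, and write $v'=tv$ with $v\in H$. Then
\begin{equation}\label{Derivative}
 \partial_{\tau}\,\mathfrak{m}(\Phi_{q}\cdot\Psi_{\tau})
 =\frac{1}{[W_{J}:N_{R}]}\sum_{H}\ \sum_{Z_{H}\backslash(H\cap W_{J})^{2}}K_{H}\;.
\end{equation}
Here $H$ runs over representatives of the $N_{R}$-orbits of half-spaces for reflections $t\in R$, the group $Z_{H}$ is the stabilizer of $H$ in $N_{R}$, and
\[
 K_{H}(u,v)=q^{|R(u,tv)|}\;\phi(u^{-1}tv)\;\bigl(\Psi_{\tau}(u,v)-\Psi_{\tau}(u,tv)\bigr)\;.
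\]

Each of the three factors is a positive kernel on $H\cap W_{J}$. For the first, let $\nu(u)$ be the distance in $\mathcal{T}_{R}$ from the $R$-chamber of $u$ to the edge $t$. As $\mathcal{T}_{R}$ is a tree, $|R(u,tv)|=\nu(u)+\nu(v)+1$. The second factor is positive because $\phi$ is RP. The third is one half of the Gram matrix of the vectors $\delta_{u}-\delta_{tu}$ for the positive, $t$-invariant kernel $\Psi_{\tau}$.

By Schur's product theorem $K_{H}$ is positive. The group $Z_{H}\subset G_{t}$ is amenable, so Lemma~\ref{Lem:Amenable} shows that \eqref{Derivative} is non-negative. Hence $0\leqslant\mathfrak{m}(\Phi_{q}\cdot(\Psi_{\tau}-\Psi))$. Now let $\tau\to\infty$ and $q\to1$, using dominated convergence.
\end{proof}

\begin{proposition}[\bf The Trivial Character is Maximal]\label{Prop:Maximal}
With $\phi$ and $\psi$ as in Proposition~\ref{Prop:Folding}, and under the same hypothesis,
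\[
 0\leqslant\sum_{w\in W_{J}}\phi(w)\bigl(1-\psi(w)\bigr)\;.
\]
\end{proposition}

\begin{proof}[\bf Proof]
Let $k$ be the number of parallel classes. For $g\in W_{J}$ one has $\Psi_{gRg^{-1}}(gu,gv)=\Psi_{R}(u,v)$. So the average of the $\Psi_{R}$ is a positive, $W_{J}$-invariant kernel. It equals $(\mathcal{P}\psi)(u^{-1}v)$, where
\[
 (\mathcal{P}\psi)(w)=\frac1k\sum_{R}\psi\bigl(\rho_{R}^{e}(w)\bigr)\;.
\]
Thus $\mathcal{P}\psi$ is positive definite, $(\mathcal{P}\psi)(e)=1$, and $0\leqslant\sum\phi\,(\mathcal{P}\psi-\psi)$. By iteration, $0\leqslant\sum\phi\,(\mathcal{P}^{n}\psi-\psi)$ for all $n$.

Now $\mathcal{P}$ is the transition operator of a Markov chain on $W_{J}$ that never increases length. If $w\neq e$, some class meets $T(e,w)$, so the length decreases with probability at least $1/k$. The chain is therefore absorbed at $e$, and $\mathcal{P}^{n}\psi\to1$ pointwise. Dominated convergence completes the proof.
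\end{proof}

\subsection{The Sum over the Whole Group}
It remains to allow $S$ to be infinite and to include $A$, which need not be amenable.

\begin{proposition}[\bf Positivity of the Image Sum]\label{Prop:GroupSum}
Assume that $G_{t}$ is amenable for all $t\in T$. Then every RP function $\phi\in\ell^{1}(G)$ satisfies
\[
 0\leqslant\sum_{g\in G\setminus A}\phi(g)\;.
\]
\end{proposition}

\begin{proof}[\bf Proof]
First let $\chi\in\ell^{1}(W)$ be RP. For $I\subset J\subset S$ one has
\begin{equation}\label{Parabolic}
 0\leqslant\sum_{w\in W_{J}\setminus W_{I}}\chi(w)\;.
\end{equation}
For finite $J$ this is Proposition~\ref{Prop:Maximal}, with $\psi$ the indicator function of the subgroup $W_{I}$. In general, apply the finite case to $I\cap J_{n}\subset J_{n}$, where the finite sets $J_{n}$ increase to $J$.

For $s\in S$ define
\begin{equation}\label{Weights}
 \omega_{s}(w)=\begin{cases}1/|\supp w|\;,&\text{if } s\in\supp w\\ 0\;,&\text{otherwise.}\end{cases}
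\end{equation}
Then $\sum_{s}\omega_{s}(w)=1$ for $w\neq e$, and $\omega_{a^{-1}sa}(a^{-1}wa)=\omega_{s}(w)$ for $a\in A$. Give the elements of $S$ independent labels, uniformly distributed in $[0,1]$. Let $I$ be the set of generators whose label is smaller than that of $s$. Then $\omega_{s}(w)$ is the probability that $w\in W_{I\cup\{s\}}\setminus W_{I}$. Averaging \eqref{Parabolic} gives
\begin{equation}\label{Weighted}
 0\leqslant\sum_{w\in W}\omega_{s}(w)\chi(w)\;.
\end{equation}

Now consider the kernel on $A$ given by
\[
 K_{s}(a,b)=\sum_{w\in W}\omega_{s}(w)\,\phi(a^{-1}wb)\;.
\]
For finitely many coefficients $c_{a}$, the function $\chi(w)=\sum_{a,b}\overline{c_{a}}\,c_{b}\,\phi(a^{-1}wb)$ is RP on $W$, because $HA=H$. So $K_{s}$ is positive by \eqref{Weighted}. It is invariant under the amenable group $A_{s}=A\cap G_{s}$.

As $a$ runs over $A_{s}\backslash A$, the generator $a^{-1}sa$ runs once over the $A$-orbit $[s]$ of $s$. Writing $a^{-1}wb=(a^{-1}wa)(a^{-1}b)$, one obtains
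\[
 \sum_{A_{s}\backslash(A\times A)}K_{s}=\sum_{r\in[s]}\ \sum_{w\in W}\ \sum_{b\in A}\omega_{r}(w)\,\phi(wb)\;.
\]
The same computation with $|\phi|$ bounds the sum of absolute values by $\|\phi\|_{1}$. By Lemma~\ref{Lem:Amenable} the left side is non-negative. Summing over the orbits $[s]$ gives the result.
\end{proof}

\section{Compactification}\label{Sect:Descent}

\begin{theorem}[\bf Compactification Preserves RP]\label{Thm:Descent}
Let $(G,\Gamma)$ be admissible, and assume that $G_{t}$ is amenable for every $t\in T$. If the covariance $D$ is summable and doubly RP, then $D^{c}$ is doubly RP.
\end{theorem}

\begin{proof}[\bf Proof]
A function in the domain of $D^{c}$ that is supported in $\X^{c}_{+}$ has the form $f^{c}$, with $f$ a test function supported in $\Ch$. Since $\vartheta f^{c}=(U_{s}f)^{c}$,
\[
 \lra{\vartheta f^{c},D^{c}f^{c}}=\sum_{\gamma\in\Gamma}\lra{f,U_{s\gamma}Df}=\sum_{g\in G\setminus A}\phi_{f}(g)\;.
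\]
This is non-negative by Propositions~\ref{Prop:Reduction} and~\ref{Prop:GroupSum}. For $\X^{c}_{-}$, use the chamber $s\Ch$ in place of $\Ch$.
\end{proof}

\begin{remark}
Proposition VI.3 of \cite{JJM} is the case in which $\Gamma$ is generated by a translation of the coordinate $x_{i}$, and $G$ by $\Gamma$ and the reflection $\pi_{j}$ of $x_{j}$. If $i\neq j$, then $T=\{\pi_{j}\}$. If $i=j$, then $T$ consists of translates of $\pi_{j}$, and translation invariance of $D$ gives RP for each of them.
\end{remark}

The same estimate extends the Dirichlet--Neumann inequality of \cite{GJ,JR} to non-local covariances on chambers with corners.

\begin{proposition}[\bf Dirichlet and Neumann Covariances]
In the setting of Theorem~\ref{Thm:Descent}, suppose that $G=W$ and that $D$ commutes with every $U_{w}$. Then, as forms on test functions supported in $\Ch$,
\[
 \sum_{w\in W}(-1)^{\ell(w)}U_{w}D\ \leqslant\ D\ \leqslant\ \sum_{w\in W}U_{w}D\;.
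\]
\end{proposition}

\begin{proof}[\bf Proof]
The function $\phi(w)=\lra{f,U_{w}Df}$ is RP, since $\phi(u^{-1}tv)=\lra{U_{u}f,U_{t}DU_{v}f}$. Multiplying it by $-(-1)^{\ell(w)}$ multiplies this kernel by $(-1)^{\ell(u)}(-1)^{\ell(v)}$, which preserves positivity. Apply Proposition~\ref{Prop:GroupSum} to both functions.
\end{proof}

\section{Non-Amenable Mirrors}\label{Sect:Necessity}

In this section the field is a neutral scalar, and $C=(-\Delta+m^{2})^{-1}$ with $m>0$. Our counterexamples obey the same two-sided bound that is imposed on covariances in \cite[\S II]{JJM}.

\begin{theorem}[\bf Amenability is Necessary]\label{Thm:Necessity}
Let $(G,\Gamma)$ be admissible, and suppose that $G_{t}$ is not amenable for some $t\in T$. Then there exist
\begin{itemize}
\item[(i)] a real, symmetric, $G$-invariant covariance $D$ that is summable and doubly RP, with $M_{1}C\leqslant D\leqslant M_{2}C$ for some $M_{1},M_{2}>0$, and
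\item[(ii)] an admissible pair $(G',\Gamma')$ with $G'\subset G$ and $\Gamma'=G'\cap\Gamma$,
\end{itemize}
such that the compactification of $D$ on $\X/\Gamma'$ is not RP. If $\X$ is simply connected and $\Gamma$ acts freely, one can take $(G',\Gamma')=(G,\Gamma)$.
\end{theorem}

We construct an RP function whose reflected form is a Dirichlet form along the mirror. By \eqref{Gap} this form stays positive after one subtracts a small mass term, but the constant mode on the quotient then becomes negative. For a half-space $H$ for $t$, and finitely supported $\xi$, write
\[
 B_{H}(\phi;\xi)=\sum_{u,v\in H}\overline{\xi(u)}\,\xi(v)\,\phi(u^{-1}tv)\;.
\]

\subsection{Links along a Mirror}
Let $\partial H=\{u\in H: u^{-1}tu\in S\}$. We define two kinds of \emph{links} between elements of $\partial H$, and an RP function for each type of link.

\textbf{Type $(r,a)$.} Let $r\in S$ and $a\in A$. A link of this type is a pair $\{u,ua\}$ with $u\in H$ and $u^{-1}tu=r$. For $u,v\in H$, relation \eqref{Walls} shows that $u^{-1}tv=ra$ if and only if $u^{-1}tu=r$ and $v=ua$. Hence
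\begin{equation}\label{Mass}
 B_{H}(\delta_{r};\xi)=\sum_{u\in H,\ u^{-1}tu=r}|\xi(u)|^{2}\;.
\end{equation}
Likewise, the function $\phi_{r,a}=\delta_{r}+\delta_{a^{-1}ra}-\delta_{ra}-\delta_{a^{-1}r}$ satisfies
\begin{equation}\label{TypeA}
 B_{H}(\phi_{r,a};\xi)=\sum_{u\in H,\ u^{-1}tu=r}|\xi(u)-\xi(ua)|^{2}\;.
\end{equation}

\textbf{Type $J$.} Let $J\subset S$ have two elements, with $W_{J}$ finite of order $2k$. A coset $uW_{J}$ is a cycle of length $2k$. If it is $t$-invariant, it meets $H$ in a path $u_{0},\ldots,u_{k-1}$, and
\begin{equation}\label{Cycle}
 \ell(u_{i}^{-1}tu_{j})=\min\{\,i+j+1,\ 2k-i-j-1\,\}\;.
\end{equation}
The endpoints $\{u_{0},u_{k-1}\}$ of such a path form a link of type $J$. Choose a set $\Lambda$ of $k-1$ positive numbers that is invariant under $q\mapsto1/q$. Define
\[
 \phi_{J}(w)=(-1)^{\ell(w)-1}\sum_{q\in\Lambda}q^{\ell(w)-k}\quad\text{for}\quad w\in W_{J}\;,
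\]
and $\phi_{J}=0$ elsewhere. The right side is unchanged if $\ell(w)$ is replaced by $2k-\ell(w)$. If $u,v\in H$ and $u^{-1}tv\in W_{J}$, then by \eqref{Walls} the coset $uW_{J}$ is $t$-invariant and contains $v$. So \eqref{Cycle} gives
\begin{equation}\label{TypeJ}
 B_{H}(\phi_{J};\xi)=\sum_{\text{paths}}\ \sum_{q\in\Lambda}q^{1-k}\,\Bigl|\sum_{i=0}^{k-1}(-q)^{i}\,\xi(u_{i})\Bigr|^{2}\;.
\end{equation}
Write $\prod_{q\in\Lambda}(x+q)=\sum_{i}p_{i}x^{i}$. Then $p_{i}=p_{k-1-i}$ and $p_{0}=p_{k-1}=1$. The contribution of one path to \eqref{TypeJ} vanishes exactly when $(\xi(u_{i}))_{i}$ is a multiple of $(p_{i})_{i}$. Since $\xi(u_{0})-\xi(u_{k-1})$ vanishes on this null space, the contribution is at least $\kappa\,|\xi(u_{0})-\xi(u_{k-1})|^{2}$, with $\kappa>0$ depending only on $\Lambda$.

Left multiplication by $g\in G$ maps links in $\partial H$ to links of the same type in $\partial(gH)$. For $s\in S$, let $H_{s}$ be the half-space for $s$ that contains $e$.

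\begin{lemma}\label{Lem:Links}
Every element of $\partial H_{s}$ is joined to $e$ by a finite chain of links.
\end{lemma}

\begin{proof}[\bf Proof]
An element $wa\in\partial H_{s}$ is linked to $w\in\partial H_{s}$. We use induction on $\ell(w)$, for all $s$ at once. Let $w\neq e$. Then $sw=ws'$ with $s'\in S$, and $\ell(sw)=\ell(w)+1$. Choose $r\in S$ with $\ell(rw)<\ell(w)$, so that $r\neq s$. Left multiplication by either $r$ or $s$ shortens $sw=ws'$. It follows that $W_{\{r,s\}}$ is finite, and that $sw=w_{0}w'$ with lengths adding, where $w_{0}$ is its longest element \cite[\S\S2.3--2.4]{BB}.

Set $x=sw_{0}$. Then $\{e,x\}$ is a link of type $\{r,s\}$, and $H_{s}=xH_{s''}$ with $s''=x^{-1}sx\in S$. Thus $w'=x^{-1}w$ lies in $\partial H_{s''}$ and is shorter than $w$. Join $e$ to $w'$ by the induction hypothesis, and translate this chain by $x$.
\end{proof}

\subsection{The Counterexample}

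\begin{proof}[\bf Proof of Theorem~\ref{Thm:Necessity}]
\textbf{The function.} After conjugation we may assume that $t=s\in S$. Let $H=H_{s}$. Its stabilizer
\[
 Z=\{u\in H:u^{-1}su=s\}\subset\partial H
\]
is not amenable. Choose $E\subset Z$ as in \eqref{Gap}, and join $e$ to each $z\in E$ by a chain of links. Let $\phi_{+}$ be the sum of the functions $\phi_{r,a}$ and $\phi_{J}$ over the finitely many types that occur.

Translate the chains by $y\in Z$, apply the Schwarz inequality along each one, and sum over $y$. Every link is used a bounded number of times. So by \eqref{TypeA} and \eqref{TypeJ}, the right side of \eqref{Gap} is at most a constant times $B_{H}(\phi_{+};\xi)$. In view of \eqref{Mass}, there is a $c>0$ such that
\[
 \phi=\phi_{+}-c\,\delta_{s}
\]
satisfies $0\leqslant B_{H}(\phi;\xi)$ for all $\xi$. The same then holds on every translate $gH$. On any other half-space the sum \eqref{Mass} with $r=s$ is empty. Therefore $\phi$ is RP. It is real and finitely supported, and $\phi(g^{-1})=\phi(g)$. The value $\phi(e)$ enters none of the forms $B_{H}$, and we increase it until $\phi$ is positive definite.

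\textbf{The covariance.} Choose a real, normalized $h\in C_{0}^{\infty}(\Ch)$ whose translates under $G$ have disjoint supports. Define
\[
 D_{0}f=\sum_{u,v\in G}\phi(u^{-1}v)\lra{U_{v}h,f}U_{u}h\;.
\]
This operator is bounded, non-negative, real, and $G$-invariant. It preserves compactness of supports, so it is summable. If $f$ is supported on the side of $t'\in T$ that defines a half-space $H'$, then $\lra{f,U_{t'}D_{0}f}=B_{H'}(\phi;\xi)$ with $\xi(v)=\lra{U_{v}h,f}$; here the form is extended to $\ell^{2}$ by continuity. So $D_{0}$ is doubly RP.

The functions $U_{u}h$ are orthogonal in the Sobolev space with norm $\|C^{-1/2}\cdot\|$. Bessel's inequality there gives
\[
 \sum_{u}|\lra{U_{u}h,f}|^{2}\leqslant\|C^{-1/2}h\|^{2}\lra{f,Cf}\;,
\]
so $D_{0}$ is bounded above by a multiple of $C$. The operator $C$ is doubly RP \cite{DDG,JR}. It is summable, because its kernel is non-negative with $\int C(x,x')\,dx\leqslant m^{-2}$. Hence $D=D_{0}+\eta C$ satisfies (i) for every $\eta>0$. If RP fails for the compactification of $D_{0}$, then it fails for that of $D$ when $\eta$ is small.

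\textbf{The case of a universal cover.} Suppose that $\X$ is simply connected and that $\Gamma$ acts freely. The mirrors are connected \cite[Theorem 2.8]{AKLM}. They are disjoint, since the product of two distinct elements of $T$ has no fixed point. So for any two mirrors, one of the four intersections of their sides is empty. If $W_{\{r,r'\}}$ were finite for some $r\neq r'$ in $S$, the chambers of $e,r,r'$ and of the longest element would occupy all four. Thus no links of type $J$ occur. Each $\phi_{r,a}$ is supported on odd elements and has sum zero, so
\[
 \lra{\vartheta h^{c},D_{0}^{c}h^{c}}=\sum_{g\ \mathrm{odd}}\phi(g)=-c<0\;.
\]

\textbf{The general case.} Let $\Gamma'=Z\cap\Gamma$ and $G'=\Gamma'\cup s\Gamma'$. Every odd element of $G'$ exchanges the sides of $s$, so its fixed points lie in the mirror of $s$. Hence $s$ is the only odd reflection in $G'$, and $(G',\Gamma')$ is admissible.

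Define a finitely supported function $\alpha$ on $T$ as follows. Set $\alpha=1$ at $s$, at $r$ and $a^{-1}ra$ for each type $(r,a)$ in $\phi_{+}$, and on $J$ for each type $J$ in $\phi_{+}$. On a reflection of length $2i+1>1$ in one of these groups $W_{J}$, set $\alpha=p_{i}$. This is consistent, since such a reflection has support $J$. Set $\alpha=0$ elsewhere.

The function $\xi(u)=\alpha(u^{-1}su)$ on $H$ is $Z$-invariant. It is supported on finitely many orbits, since $u^{-1}su$ determines $Zu$. For the types in $\phi_{+}$, every term of \eqref{TypeA} vanishes on $\xi$. So does every term of \eqref{TypeJ}, because $\xi(u_{i})=p_{i}$ by \eqref{Cycle}. Let $f=\sum\xi(u)U_{u}h$, summed over representatives of $\Gamma'\backslash H$. On $\X/\Gamma'$ only the mass term remains:
\[
 \lra{\vartheta f^{c},D_{0}^{c}f^{c}}=\sum_{\Gamma'\backslash(H\times H)}\xi(u)\,\xi(v)\,\phi(u^{-1}sv)=-c\,[Z:\Gamma']<0\;.\qedhere
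\]
\end{proof}

\begin{remark}\label{Rem:Orbifold}
When $\Gamma$ has fixed points, one cannot always take $\Gamma'=\Gamma$. Let $\X=\mathbb{R}\times\mathbb{H}^{2}$ and $G=\langle r\rangle\times W'$. Here $r$ reflects $\mathbb{R}$, and $W'$ is generated by the reflections in the sides of an ideal triangle. Let $\Gamma$ be the orientation-preserving subgroup. Then $G_{r}=G$ is not amenable. However, the reflections of $W'$ have finite centralizers. Proposition~\ref{Prop:GroupSum}, applied to these reflections alone, gives $0\leqslant\sum_{g\notin\langle r\rangle}\phi_{f}(g)$. Also $0\leqslant\phi_{f}(r)$, so the conclusion of Theorem~\ref{Thm:Descent} holds on $\X/\Gamma$.
\end{remark}

\section{Covariances without Decay}\label{Sect:NoDecay}

In this section $(G,\Gamma)$ is admissible and $\Gamma$ is amenable, so $G$ is amenable too. We sum \eqref{Images} by averaging over F\o lner sets. These are chosen so that each approximation is already RP.

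\subsection{F\o lner Sets from Reflections}
For a finite set $\Omega\subset G$, write $Q_{\phi}(\Omega)=\sum_{u,v\in\Omega}\phi(u^{-1}v)$.

\begin{proposition}\label{Prop:Folner}
There are random finite sets $\Omega_{n}\subset G$, each taking finitely many values and with $\E|\Omega_{n}|>0$, such that
\begin{itemize}
\item[(i)] $\E|\Omega_{n}\triangle\Omega_{n}g|\,/\,\E|\Omega_{n}|\to0$ for every $g\in G$, and
\item[(ii)] $0\leqslant\E\,Q_{\phi}(\Omega_{n})$ for every RP function $\phi$ that vanishes on $A$.
\end{itemize}
\end{proposition}

\begin{proof}[\bf Proof]
The set $S\cup A$ generates $G$, and $g\mapsto|\Omega\triangle\Omega g|$ is subadditive. So it suffices, given finite non-empty sets $I\subset S$ and $E\subset A$, to find a random set that satisfies (ii) and makes the ratio in (i) arbitrarily small on $I\cup E$.

Start with a F\o lner set $P\subset A$ for which the ratio is small on $E$. Note that $Q_{\phi}(P)=0$. Let $J=\{asa^{-1}:a\in P,\ s\in I\}$, a finite subset of $S$. All our sets will lie in $W_{J}P$.

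\textbf{Doubling.} Let $t\in T\cap W_{J}$ have half-spaces $H^{\pm}$. To \emph{double} $\Omega$ at $t$ means to replace it by one of the sets
\[
 \Omega^{\pm}=(\Omega\cap H^{\pm})\cup t(\Omega\cap H^{\pm})\;,
\]
each with probability $\frac12$. This preserves the mean of $|\Omega|$. It also preserves the mean of $|\Omega\triangle\Omega a|$ for $a\in A$, because $H^{\pm}a=H^{\pm}$. With $\xi(u)=1_{\Omega}(u)-1_{\Omega}(tu)$, expansion gives
\[
 \tfrac12Q_{\phi}(\Omega^{+})+\tfrac12Q_{\phi}(\Omega^{-})-Q_{\phi}(\Omega)=B_{H^{+}}(\phi;\xi)\geqslant0\;.
\]
So (ii) holds after any finite number of doublings, even if each choice of $t$ depends on the earlier outcomes.

Call $\{u,us\}$, with $s\in I$, a \emph{boundary edge} of $\Omega$ if $u\in\Omega$ and $us\notin\Omega$. We say that this edge crosses $usu^{-1}$, which lies in $W_{J}$ by the choice of $J$. Let $\beta(\Omega)$ be the number of boundary edges. Since $|\Omega\triangle\Omega s|\leqslant2\beta(\Omega)$, it remains to make $\E\beta$ arbitrarily small.

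Doubling at $t$ removes the boundary edges that cross $t$. It duplicates those in the retained half-space and discards those in the other.

\textbf{Removing one parallel class.} Let $k$ be the number of parallel classes of $W_{J}$. Given $\Omega$ with $\beta(\Omega)>0$, choose a class $R$ that is crossed by at least $\beta(\Omega)/k$ boundary edges. A free product of three groups of order two is not amenable, so the tree $\mathcal{T}_{R}$ is a single edge or a line. In particular, $R$ is linearly ordered.

Call $t\in R$ \emph{marked} if a boundary edge crosses it. Let $b$ be the number of marked reflections, and let $b'$ be the largest number of boundary edges crossing one of them. If $b\geqslant1$, double at a median marked reflection. There are $b_{\pm}\leqslant b/2$ marked reflections on its two sides, with $b_{+}+b_{-}=b-1$, and $\Omega^{\pm}$ has $2b_{\pm}$ marked reflections. Thus neither $b$ nor $b'$ increases, while the mean of $b$ drops by one.

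Repeat this step, doing nothing once $b=0$. If $b_{0}$ is the initial value of $b$, then after $n$ steps $\E b\leqslant(1-1/b_{0})^{n}b_{0}$. So the mean number of boundary edges crossing $R$ tends to zero. The mean number of the other boundary edges is unchanged, since conjugation by $t\in R$ preserves $R$.

Thus finitely many doublings turn $\Omega$ into a random set with $\E\beta\leqslant(1-\frac1{2k})\beta(\Omega)$. Apply this procedure to each of the finitely many outcomes, and iterate.
\end{proof}

\subsection{The Compactified Covariance}

\begin{theorem}[\bf Compactification without Decay]\label{Thm:NoDecay}
Let $(G,\Gamma)$ be admissible, with $\Gamma$ amenable. There is a linear map $D\mapsto D^{c}$ from all covariances to bounded operators on $L_{2}(\X^{c})$, with these properties:
\begin{itemize}
\item[(i)] If $D$ is summable, then $D^{c}$ is the image sum \eqref{Dc}.
\item[(ii)] If $D$ is doubly RP, then so is $D^{c}$.
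\item[(iii)] The map preserves the identity, adjoints, and operator inequalities. Also $\|D^{c}\|\leqslant\|D\|$, and $(U_{t}DU_{t})^{c}=\vartheta D^{c}\vartheta$ for $t\in T$.
\item[(iv)] If an isometry $\sigma$ of $\X$ commutes with each element of $\Gamma$, and composition with $\sigma$ commutes with $D$, then it commutes with $D^{c}$.
\end{itemize}
\end{theorem}

\begin{proof}[\bf Proof]
Fix $s\in S$, and replace the set $\Omega_{n}$ of Proposition~\ref{Prop:Folner} by $s\Omega_{n}$ with probability $\frac12$. This keeps both of its properties, and makes its law invariant under left multiplication by $s$. Define $\iota_{\Omega}\colon L_{2}(\X^{c})\to L_{2}(\X)$ by $\iota_{\Omega}F=1_{\Omega Y}F$, and set
\[
 D_{n}=\frac{2}{\E|\Omega_{n}|}\;\E\bigl(\iota_{\Omega_{n}}^{*}D\,\iota_{\Omega_{n}}\bigr)\;.
\]
On average, half of the elements of $\Omega_{n}$ are even. So the map
\[
 F\mapsto(2/\E|\Omega_{n}|)^{1/2}\,\iota_{\Omega_{n}}F
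\]
is an isometry into the Hilbert space of random vectors in $L_{2}(\X)$, and $D_{n}$ is the compression of $D$ by this isometry. Moreover $U_{s}\iota_{\Omega}=\iota_{s\Omega}\vartheta$, and $U_{t}DU_{t}=U_{s}DU_{s}$ for $t\in T$. Hence $D\mapsto D_{n}$ has the properties in (iii). Define $D^{c}$ as the weak limit of $D_{n}$ along a fixed free ultrafilter. Then (iii) holds.

The finitely supported functions $\psi_{n}(g)=\E|\Omega_{n}\cap\Omega_{n}g^{-1}|/\E|\Omega_{n}|$ take values in $[0,1]$ and tend to $1$ pointwise. Let $f,f'\in L_{2}(Y)$ and $x,y\in G$. Then $\iota_{\Omega}(U_{x}f)^{c}=\sum_{u\in\Omega\cap\Gamma x}U_{u}f$. Counting pairs, and using the symmetry under $s$ once more, one finds
\begin{equation}\label{Fejer}
 \lra{(U_{x}f)^{c},D_{n}(U_{y}f')^{c}}=\sum_{\gamma\in\Gamma}\psi_{n}(x^{-1}\gamma y)\lra{U_{x}f,U_{\gamma}D\,U_{y}f'}\;.
\end{equation}
Dominated convergence gives (i). If $D$ is doubly RP, take $x=s$, $y=e$, and $f'=f$ in \eqref{Fejer}. By Propositions~\ref{Prop:Reduction} and~\ref{Prop:Folner},
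\[
 \lra{\vartheta f^{c},D_{n}f^{c}}=\sum_{g\in G}\psi_{n}(g)\,\phi_{f}(g)=\frac{\E\,Q_{\phi_{f}}(\Omega_{n})}{\E|\Omega_{n}|}\geqslant0\;.
\]
So $D^{c}$ is RP on $\X^{c}_{+}$. Applying this to the doubly RP covariance $U_{s}DU_{s}$ gives RP on $\X^{c}_{-}$, which proves (ii).

For (iv), let a point $p$ satisfy $p\in gY$ and $\sigma p\in g'Y$. As $\sigma$ commutes with $\Gamma$,
\[
 \sum_{\gamma\in\Gamma}\bigl|1_{\Omega Y}(\sigma\gamma p)-1_{\Omega Y}(\gamma p)\bigr|\leqslant|\Omega\triangle\Omega g^{-1}g'|\leqslant2|\Omega|\;.
\]
Multiply by $|F(p)|^{2}$ and integrate over a fundamental domain for $\Gamma$. Proposition~\ref{Prop:Folner}(i) and dominated convergence show that
\[
 \E\,\|(\sigma\iota_{\Omega_{n}}-\iota_{\Omega_{n}}\sigma)F\|^{2}\big/\,\E|\Omega_{n}|\to0\;.
\]
Hence $\sigma D_{n}-D_{n}\sigma\to0$ weakly.
\end{proof}

\begin{remark}
Amenability of $\Gamma$ is necessary for (i) and (iii) together. If $\Gamma$ is not amenable, take $E$ and $c_{0}$ from \eqref{Gap} with $Z=\Gamma$. The function $\sum_{z\in E}(2\delta_{e}-\delta_{z}-\delta_{z^{-1}})-c_{0}\delta_{e}$ is positive definite. Using it in place of $\phi$ in the definition of $D_{0}$ gives a summable $D_{0}\geqslant0$ with $\lra{h^{c},D_{0}^{c}h^{c}}=-c_{0}$.
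\end{remark}

\begin{remark}
If $D$ is not summable, then $D^{c}$ may depend on the choices made in the proof. By (iv), translation invariance passes from $\mathbb{R}^{d}$ to cylinders and tori. For neutral fields the map also commutes with complex conjugation, so the relations $D=D^{\rm T}$ and $U_{t}DU_{t}=D^{*}$ pass to $D^{c}$. Under these relations, the argument of \cite[Proposition III.3]{JJM} turns RP of $D^{c}$ into RP of the Gaussian functional $\exp(-\frac12\langle\overline{F},D^{c}F\rangle)$.
\end{remark}

\section{Summary of Compactification Criteria}

We collect the conclusions for an admissible pair and a doubly RP covariance~$D$.

\subsection{Flat Spacetimes}
By Bieberbach's theorem, a discrete group of isometries of $\mathbb{R}^{d}$, or of a product of lines and circles, has an abelian subgroup of finite index. So Theorem~\ref{Thm:NoDecay} applies to every admissible quotient, including non-orientable manifolds and orbifolds such as the double of a Weyl alcove. No decay, symmetry, or translation invariance of $D$ is required.

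\subsection{Manifolds and Their Universal Covers}
Here RP passes to $\X^{c}$ for all summable $D$ \emph{if and only if} every mirror has an amenable stabilizer. In two dimensions the mirrors are curves and their stabilizers are virtually cyclic, so the condition always holds. For a closed hyperbolic manifold of dimension $d\geqslant3$ it always fails, since each stabilizer contains the fundamental group of a closed hyperbolic manifold of dimension $d-1$. Our counterexample is invariant under $G$; we do not claim one that is invariant under all isometries of $\mathbb{H}^{d}$.

\subsection{General Discrete Groups}
Amenability of the mirror stabilizers is equivalent to the preservation of RP, for all summable $D$, on every admissible intermediate quotient $\X/\Gamma'$. For a single orbifold quotient it is sufficient, and Remark~\ref{Rem:Orbifold} shows that it need not be necessary.

\end{document}
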